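\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Periodic orbits fill the gate set of chaotic scattering in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study reversible scattering systems with $n\ge3$ degrees of freedom in which a projectile separates asymptotically from an integrable fragment. The states with the projectile at rest at infinity form a gate. Kov\'acs and Wiesenfeld argued that the inner periodic orbits are nowhere dense in the invariant set generated by this gate, and that they form a set of lower dimension. We prove that, under twist and transversality conditions, they are dense in it. The set contains horseshoes with Hausdorff dimensions approaching $2(n-2)+2\delta_*$, where $\delta_*=(\kappa+2)/(3\kappa+2)$ for an attraction $r^{-\kappa}$ and $\delta_*=1/3$ for a Morse tail. For rapidly decaying couplings this is the exact limiting dimension of the set trapped near a homoclinic cycle. We verify the conditions for atom--surface scattering and for a planar three-body collision.
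\end{abstract}

\maketitle

\section{Introduction}

The chaotic invariant set of an open Hamiltonian system with two degrees of freedom can be built in two ways. One may take the closure of the periodic orbits. One may also start from a \emph{gate}, an orbit whose stable manifold separates escaping trajectories from returning ones, and take the closure of its homoclinic points. The Birkhoff--Smale theorem links the two constructions: every transverse homoclinic point is a limit of periodic points. This remains true for the marginally unstable gates at infinity of celestial mechanics \cite{mcgehee,moser}.

For $n\ge3$ degrees of freedom, the manifolds of a periodic orbit are too thin to divide phase space. Kov\'acs and Wiesenfeld \cite{kw} therefore took as the gate all the states in which the projectile rests infinitely far from the remaining fragment. For $n=3$ they assigned the dimension $d_{sg}=2+2\delta$ to the set generated by the gate. To the set generated by the \emph{inner} periodic orbits, those not in the gate, they assigned $d_{sp}=2(\epsilon_1+\epsilon_2)$. They argued that the partial dimensions $\epsilon_1$ and $\delta$ agree. They concluded that $d_{sp}<d_{sg}$ and that the inner periodic orbits are nowhere dense in the gate set. The last step tacitly requires $\epsilon_2<1$.

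Much has been learned since. Jung \emph{et al.}\ \cite{jung} described the chaotic set of nearly symmetric systems as a stack of two-dimensional horseshoes. Cresson \cite{cresson} showed that transversality and twist produce hyperbolic symbolic dynamics near a homoclinic orbit of a partially hyperbolic torus, and this was applied to transition states in Ref.~\cite{wbw}. Invariant manifolds of tori at infinity were constructed in Ref.~\cite{bfm}. Horseshoes \cite{gmps,elliptic} and blenders \cite{gp} are now known near infinity in gravitational three-body problems. For two-dimensional Poincar\'e maps, homoclinic tangencies give oscillatory sets of full dimension at residual sets of parameters \cite{gk}. As far as we know, the comparison made in Ref.~\cite{kw} has not been settled, and the dimension produced by a transverse intersection at such a gate has not been determined.

In this paper we treat both questions for every $n\ge3$. We show that the gate set is \emph{contained} in the closure of the hyperbolic inner periodic orbits, so that the inequality between the dimensions is reversed. We also obtain the dimension
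\begin{equation}\label{D}
D_*=2(n-2)+2\delta_*,\qquad
\delta_*=\begin{cases}(\kappa+2)/(3\kappa+2)&\text{for a tail }r^{-\kappa},\\ 1/3&\text{for a Morse tail}.\end{cases}
\end{equation}
The reason is that a long excursion of the projectile shears the internal phases of the fragment. The directions along the gate become unstable, and the resulting Cantor sets fill them with partial dimensions tending to one.

The source of hyperbolicity is Cresson's mechanism, which we use in the form of an anti-integrable limit \cite{aubry}. The dimension count is modelled on Good's theorem on continued fractions with large digits \cite{good} and on the theory of self-affine sets \cite{falconer}.

\section{A class of models}

Let $H$ be a smooth Hamiltonian with $n\ge3$ degrees of freedom. We fix the energy $E$ and put $m=n-1$ and $d=n-2$. In each exit channel, $r$ is the distance of the projectile, $p$ is its momentum, and $(I,\theta)$ are local action-angle variables of the fragment, with $\theta\in\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$. The tail of the attraction is $u=r^{-\kappa}$ with $\kappa>0$, or $u=\exp(-r)$. We set $\nu=1/\kappa$ in the first case and $\nu=0$ in the second. Then
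\[
b=(\nu+\tfrac12)^{-1}\le2,\qquad \delta_*=1/(1+b).
\]

Let $S$ be the algebra of smooth functions of $(u,p,I,\theta)$ that stay bounded as $u\to0$, locally uniformly in $p$ and $I$, together with all their derivatives by $u\partial_u,\partial_p,\partial_I,\partial_\theta$. We assume that for large $r$
\begin{equation}\label{H}
H=\tfrac12p^2+h(I)-u\,a(I,\theta)+u^{1+\sigma}f,\qquad f\in S,
\end{equation}
with $h$ and $a$ smooth and $\sigma>0$. We may take $\sigma\le1/4$. We also assume reversibility: $H$ is invariant under an antisymplectic involution $R$ that acts in each channel by $(r,p,I,\theta)\mapsto(r,-p,I,-\theta)$. Nothing else is assumed about the interaction region. We call the separation \emph{rapid} if $H$ differs from its average over $\theta$ by an element of $u^{8+4\nu}S$.

The gate is the set $r=\infty$, $p=0$, $h=E$. Write $\omega=\nabla h$, and let $\bar a(I)$ be the average of $a$. A torus $I=I_0$ of the gate is \emph{admissible} if the following hold there:
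\begin{enumerate}
\item[(A1)] the mean force is attractive, $\bar a>0$;
\item[(A2)] there is twist: $\omega\ne0$, and $D^2h$ is nondegenerate on $\omega^\perp$;
\item[(A3)] $\omega$ is Diophantine, or the separation is rapid.
\end{enumerate}

The class contains planar three-body collisions with an attraction $r^{-\kappa}$, $\kappa<2$, and atom--surface collisions with power or Morse tails. It does not contain the planar triple Morse model used as an illustration in Ref.~\cite{kw}. There the centrifugal term outweighs the attraction. If $r\to\infty$ and the orbital angular momentum has a nonzero limit, then eventually $\ddot r>0$, so $\dot r$ cannot tend to zero. Most tori at infinity thus have no stable manifold in that model.

\section{Gate objects and asymptotic coordinates}

Near an admissible torus $I_0$ we describe the actions by smooth coordinates $(e,v)$, where $e=h(I)-E$ and $v\in\mathbb R^d$ vanishes at $I_0$. When $e>0$, the fragment holds too much energy for the projectile to escape. Throughout, $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such factors.

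\begin{lemma}\label{L1}
Let $I_0$ be admissible and $0<\alpha\le\sigma/2$. The channel contains a section for outgoing orbits with $C^2$ canonical coordinates $(I^+,\vartheta^+)$, where $I^+$ is near $I_0$ and $\vartheta^+\in\mathbb T^m$, with the following properties. Give the mirror section the coordinates $(I^-,\vartheta^-)=(I^+,-\vartheta^+)\circ R$.

(i) Orbits with $I^+=I_0$ converge to the torus $I_0$ of the gate.

(ii) An orbit with
\begin{equation}\label{cusp}
e(I^+)>0,\qquad |I^+-I_0|<\tfrac12\,e(I^+)^\alpha
\end{equation}
turns once and reaches the mirror section at
\begin{equation}\label{twist}
I^-=I^+,\qquad \vartheta^-=\vartheta^++\Phi(I^+).
\end{equation}

(iii) There is a smooth positive function $g$ such that, for $e>0$,
\begin{equation}\label{Phi}
\Phi(e,v)=e^{-1/b}\,[\,g(v)\,\omega(0,v)+O(e^\sigma)\,].
\end{equation}
The error bound also holds after applying $e\partial_e$ or $\partial_v$.

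For rapid separation the coordinates do not depend on $\alpha$, and the second inequality in (\ref{cusp}) is not needed. Orbits with $e(I^+)=0$ then converge to the torus $I^+$, and those with $e(I^+)<0$ escape.
\end{lemma}

\begin{proof}
\emph{Averaging.} This step follows the usual normal form procedure (compare Ref.~\cite{bfm}) and is omitted for rapid separation. Let $\mathcal I$ be the ideal of $S$ generated by $u^\sigma$, $p$ and $I-I_0$, and put $S_j=u\,\mathcal I^j$. The operators $\partial_r$ and $\partial_\theta$ preserve $S_j$, while $\partial_p$ and $\partial_I$ lower $j$ by at most one. Since $u\in\mathcal I^2$, Poisson brackets satisfy
\[
\{S_i,S_j\}\subset S_{i+j+1}\cap u^2S .
\]
Suppose that the zero-mean part $f_j$ of $H$ lies in $S_j$, as it does for $j=0$. By the Diophantine condition, $\omega(I_0)\cdot\partial_\theta\chi=f_j$ has a zero-mean solution $\chi\in S_j$. Transforming $H$ by the time-one map of $\chi$, with the appropriate sign, replaces $f_j$ by
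\[
-[\omega(I)-\omega(I_0)]\cdot\partial_\theta\chi-p\,\partial_r\chi ,
\]
which lies in $S_{j+1}$ and has zero mean. All other new terms lie in $S_{j+1}\cap u^2S$. Here we use that the flow of $\chi$ moves $(\ln u,p,I,\theta)$ by elements of $uS$ and so preserves these classes. The flow commutes with $R$, because $\chi\circ R=-\chi$. After $M$ steps, $H$ is the sum of $\frac12p^2+h-u\bar a$, a $\theta$-independent element of $u^{1+\sigma}S$, and an element of $S_M$. We take $\alpha M\ge7+4\nu$.

\emph{Momentum as time.} Put $w=\frac12p^2+e(I)$. By (A1), $\dot p<0$ near the torus, and the implicit function theorem solves $H=E$ for $\ln u$ in terms of $\ln w$, with uniform bounds. Without the term in $S_M$, the solution has $u/w\in1/\bar a+w^\sigma S$, where $w$ now replaces $u$ in the definitions of $S$ and $\mathcal I$. The term in $S_M$ changes $\ln u$ by an element of $\mathcal I^M$. The energy surface is therefore a graph
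\[
r=\rho_0(p,I)+\rho_1(p,I,\theta)
\]
over the region where $w$ is small and positive. We have $\rho_1\in w^{-\nu}\mathcal I^M$ and, differentiating at fixed $p$,
\begin{equation}\label{rho}
-\partial_I\rho_0\in c\,\bar a^{\,\nu}\omega\,w^{-1-\nu}+w^{\sigma-1-\nu}S .
\end{equation}
With $p$ as the independent variable, $(I,\theta)$ moves under the Hamiltonian $\rho_0+\rho_1$.

Multiply $\rho_1$ by $\psi[(p^2+|I-I_0|^2)/w^{2\alpha}]$, where $\psi$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. The derivatives of order $j$ in $(I,\theta)$ of the modified $\rho_1$ are $O(w^{7+3\nu-j})$. For rapid separation this bound holds with no cutoff.

\emph{Removing the free motion.} Fix a small $p_0>0$, and for $0\le p\le p_0$ set
\[
\vartheta=\theta+s(p,I),\qquad s(p,I)=\int_p^{p_0}\partial_I\rho_0(p',I)\,dp' .
\]
The Hamiltonian for $(I,\vartheta)$ is $K=\rho_1(p,I,\vartheta-s)$. Since $w$ increases with $p'$, the derivatives of $s$ of order $j$ in $I$ are $O(w^{-1-\nu-j})$. Each differentiation of $K$ thus costs at most a factor $w^{-2-\nu}$, and its derivatives in $(I,\vartheta)$ up to order three are $O(w)$. Extended by zero to $w\le0$, the function $K$ is $C^3$ in these variables. Its flow from $p=p_0$ to $p=0$ is a $C^2$ canonical map. We define $(I^+,\vartheta^+)$ on the section $p=p_0$ as the values of $(I,\vartheta)$ at $p=0$.

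Suppose $e(I^+)\ge0$, and put $w_0=\frac12p^2+e(I^+)$. We have $|dI/dp|\le Cw^2$, so Gronwall's inequality gives $|I(p)-I^+|\le Cp\,w_0^2$. Hence $w=w_0[1+O(w_0)]$. If $I^+=I_0$ or (\ref{cusp}) holds, it follows that $p^2+|I-I_0|^2<w^{2\alpha}$ whenever $w_0>0$. The cutoff is then inactive, and the trajectory is a true one.

If $e(I^+)=0$, then $w\to0$ and $r\to\infty$ as $p\to0$, which proves (i). If $e(I^+)>0$, the orbit reaches $p=0$ with action $I^+$ and angle $\vartheta^++\Phi/2$, where $\Phi(I)=-2s(0,I)$. By reversibility, this angle also equals $\vartheta^--\Phi/2$, which proves (ii). Integrating (\ref{rho}) and its derivatives with the substitution $p=\sqrt e\,x$ gives (iii). In the rapid case there is no cutoff to check, and if $e(I^+)<0$ then $w$ reaches zero at a positive $p$, so the orbit escapes.
\end{proof}

We call $\{I^+=I_0\}$ and $\{I^-=I_0\}$, continued by the flow, the stable and unstable manifolds of the torus. Along the stable manifold, $dI^+$ is the limit as $p\to0$ of $dI(p)$ for the true flow. Neither the manifold nor this differential depends on $p_0$ or on the cutoff. Further averaging steps do not change them either. Those steps move the coordinates by elements of $S_{M-1}$, whose differentials are $O(w^{\sigma(M-2)})$ along the orbit, while tangent vectors grow at most like $w^{-2-\nu}$, and $\sigma(M-2)>2+\nu$. We may therefore decrease $\alpha$ freely.

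\begin{lemma}\label{L2}
The map $\Phi$ has an inverse $\Psi$, defined for large $|x|$ in a cone around $\omega(I_0)$. The point $\Psi(x)=(e,v)$ satisfies
\begin{equation}\label{Psi}
e\asymp|x|^{-b},\qquad v=v_0(x/|x|)+O(|x|^{-\sigma b}),\qquad \|D\Psi(x)\|\le C/|x| ,
\end{equation}
where $v_0$ is the local inverse of $v\mapsto\omega(0,v)/|\omega(0,v)|$.
\end{lemma}

\begin{proof}
The inverse $v_0$ exists by (A2). Hence $y=e^{-1/b}g(v)\omega(0,v)$ is a coordinate on a cone, in which $e$ and $v$ are homogeneous of degrees $-b$ and $0$. By (\ref{Phi}), $\Phi=y+O(|y|^{1-\sigma b})$ and $D_y\Phi=\mathrm{Id}+O(|y|^{-\sigma b})$. Such a map is injective on a convex truncated cone far from the origin. By the contraction principle its image contains a smaller truncated cone. The estimates follow from homogeneity.
\end{proof}

\section{Invariant sets and their periodic orbits}

Consider an orbit on the unstable manifold of an admissible torus $I_0$ and on the stable manifold of an admissible torus $I_1$. The tori may coincide, or they may lie in different channels. We transport $(I^\pm,\vartheta^\pm)$ by the flow to a local section through a point $z$ of the orbit. Put $e^\pm=e(I^\pm)$ and $B_{ij}=\{I_i^-,I_j^+\}$. We call the orbit and its points \emph{regular} if
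\begin{equation}\label{reg}
\det B\ne0,\qquad \{e^-,e^+\}=\omega(I_0)\cdot B\,\omega(I_1)\ne0 .
\end{equation}
The first condition says that the manifolds of the two tori cross transversally, so that $(I^-,I^+)$ are local coordinates. The second is the usual condition for a homoclinic channel of the whole gate \cite{dls}. Since $B(Rz)=B(z)^T$, the point $Rz$ is also regular, and it leads from $I_1$ back to $I_0$.

The \emph{gate set} $\Lambda_g$ is the closure of the union of the regular orbits. The \emph{homoclinic class} of a hyperbolic periodic orbit is the closure of its transverse homoclinic points.

\begin{theorem}\label{T1}
The hyperbolic inner periodic orbits contained in $\Lambda_g$ are dense in $\Lambda_g$. Every regular point $z$ lies in the homoclinic class of one of them. For rapid separation, this class contains a neighbourhood of $z$ in the $2(n-2)$-dimensional homoclinic manifold $e^-=e^+=0$.
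\end{theorem}

We first code the orbits near $z$ and $Rz$. Let $V_0$ and $V_1$ be closed cubes of small half-side $\eta$ about $I_0$ and $I_1$, in the coordinates $(e,v)$. Distances are measured in the maximum norm of these coordinates. The functions $(I^-,I^+)$ identify a section $\Sigma_0$ through $z$ with $V_0\times V_1$, and $\Sigma_1=R\Sigma_0$ with $V_1\times V_0$. Indices of $I_j$, $V_j$ and $\Sigma_j$ are read modulo two, and we omit the corresponding index on $\Phi$ and $\Psi$. We fix real lifts of $\vartheta^\pm$ that are compatible with $R$. The constants below do not depend on $\eta$.

Let $z_j=(J_j,J_{j+1})\in\Sigma_j$, with $J_j\in V_j$. Under the hypothesis of Lemma~\ref{L1}(ii), one excursion takes $z_{j-1}$ to $z_j$ precisely when
\begin{equation}\label{code}
J_j=\Psi\big(k_j+\vartheta^-(z_j)-\vartheta^+(z_{j-1})\big),\qquad k_j\in2\pi\mathbb Z^m .
\end{equation}
The \emph{symbol} $k_j$ counts the revolutions of the fragment during the excursion. We call it \emph{allowed} if $|k_j|\ge N$ and its angle with $\omega(I_j)$ is at most $|k_j|^{-2\alpha b}$. For large $N$, Eq.~(\ref{Psi}) shows that the right side of (\ref{code}) then lies in $V_j$, at distance $O(e^{2\alpha})$ from $I_j$. In particular it satisfies (\ref{cusp}).

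\begin{lemma}\label{L3}
There is $\gamma\in(0,\frac12]$ with the following property for small $\eta$. Let $\Delta$ denote the difference between two excursions $z_{j-1}\to z_j$ with the same symbol $k$. Then
\begin{align}
|\Delta J_j|&\le C|k|^{-1}\max(|\Delta J_{j-1}|,|\Delta J_{j+1}|),\label{E1}\\
|\Delta z_j|&\le C|k|^{1+b}|\Delta z_{j-1}|,\label{E2}\\
|\Delta e^+(z_j)|-\gamma|\Delta z_j|&\ge c|k|^{1+b}|\Delta e^+(z_{j-1})|-C|k|\,|\Delta z_{j-1}| .\label{E3}
\end{align}
The same inequalities hold for tangent vectors.
\end{lemma}

\begin{proof}
Since $e\le\eta$, we have $|k|\ge c\eta^{-1/b}$. Apply the bound on $D\Psi$ to (\ref{code}) and absorb the term $C|k|^{-1}|\Delta J_j|$. This gives (\ref{E1}).

By (\ref{Phi}), on the segment between the two values of $J_j$,
\begin{equation}\label{dPhi}
|\partial_e\Phi|\asymp|k|^{1+b},\qquad |\partial_v\Phi|\le C|k| ,
\end{equation}
and $-\partial_e\Phi$ has nearly the direction of $\omega(I_j)$. We insert this in (\ref{twist}) and pass from $(I^-,\vartheta^-)$ to the coordinates $(I^-,I^+)$ on $\Sigma_j$. The Jacobian of this change is nearly constant, so
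\[
\Delta z_j=\lambda\,\Delta e^+(z_{j-1})\,\xi+O(|k|\,|\Delta z_{j-1}|),\qquad|\lambda|\asymp|k|^{1+b}.
\]
The unit vector $\xi$ is nearly parallel to the vector with $\delta I^-=0$ and $\delta\vartheta^-=\omega(I_j)$, which is the Hamiltonian vector field of $e^-$. By (\ref{reg}) that field has a nonzero $e^+$ component. Choose $\gamma$ so that all unit vectors close to its direction, at $z$ and at $Rz$, have an $e^+$ component of modulus at least $2\gamma$. Then (\ref{E2}) and (\ref{E3}) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For a sequence of allowed symbols, the right side of (\ref{code}) maps $\prod_jV_j$ into itself with Lipschitz constant $C/N$. It has a unique fixed point, which is a true orbit. We call its point $z_0$ \emph{coded}. Distinct sequences give distinct points. By (\ref{E1}), two solutions whose symbols agree for $|j|<L$ satisfy
\begin{equation}\label{close}
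|\Delta z_0|\le 2^{1-L}.
\end{equation}

For tangent vectors, (\ref{E1}) shows that $|\delta J_j|\ge|\delta J_{j-1}|$ implies $|\delta J_{j+1}|\ge2|\delta J_j|$, and likewise backward in time. These are strictly invariant expanding cones. By the cone criterion \cite{kh}, any finite sets of allowed symbols for even and odd $j$ define a horseshoe, that is, a compact hyperbolic set on which the return map is a full shift. Periodic sequences give hyperbolic inner periodic orbits.

Next we show that coded points lie in $\Lambda_g$. Fix $J_{-L}$ and $J_L$ at the centres of their cubes, and solve (\ref{code}) for $|j|<L$ by the same contraction. By Lemma~\ref{L1}(i) the solution connects two admissible tori. A tangent vector with $\delta J_{-L}=\delta J_L=0$ vanishes by (\ref{E1}), which is the first condition in (\ref{reg}). The Hamiltonian vector field of $e^-$ on the first section satisfies $|\delta e^+|\ge\gamma|\delta z|$. By (\ref{E3}) its images satisfy the same inequality. Thus $\delta e^+\ne0$ on the last section, which is the second condition. These regular orbits converge to the coded point as $L\to\infty$, by (\ref{close}). Since $\eta$ is arbitrarily small, periodic orbits in $\Lambda_g$ accumulate at $z$, and hence at every point of $\Lambda_g$.

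Finally, fix a sequence of period two and change only $k_0$ and $k_1$. This gives a homoclinic point of the periodic orbit. It is transverse because both orbits lie in one horseshoe. As $|k_0|,|k_1|\to\infty$, it converges to $z$. For rapid separation we may also allow all large symbols within a small fixed angle of $\omega(I_j)$. Letting $k_0$ and $k_1$ diverge in prescribed directions, we obtain by (\ref{Psi}) every point of $e^-=e^+=0$ near $z$.
\end{proof}

Reference~\cite{kw} uses all the homoclinic points of the gate, regular or not. For a generic coupling of finite range this makes no difference. Suppose that $H=\frac12p^2-au+h$ for $r\ge r_1$ in every channel, with a constant $a>0$. Suppose also that $\{h=E\}$ is compact and that the admissible tori are dense in it. Let $\mathcal H$ be the space of all $R$-invariant smooth Hamiltonians that agree with $H$ in these regions. With smooth convergence on compact sets, it is a Baire space.

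\begin{theorem}\label{T2}
For a residual set of Hamiltonians in $\mathcal H$, every orbit doubly asymptotic to the gates lies in $\Lambda_g$, and hence in the closure of the hyperbolic inner periodic orbits.
\end{theorem}

\begin{proof}
Let $U$ run through a countable base of open sets in phase space. Let $\mathcal O_U$ consist of the Hamiltonians having a regular orbit of energy $E$ that meets $U$. This set is open by the implicit function theorem. The complement of $\bigcup_U\partial\mathcal O_U$ is therefore residual. It suffices to show that a Hamiltonian with a doubly asymptotic orbit $\Gamma$ through $U$ lies in the closure of $\mathcal O_U$.

The orbit $\Gamma$ is an embedded curve that visits the interaction region. A small perturbation in a flow box there composes the passage map, near $\Gamma$, with any prescribed affine symplectic map close to the identity. We make the mirror perturbation as well.

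If $R\Gamma\ne\Gamma$, we choose the box disjoint from $R\Gamma$ and from its own mirror image. The manifolds of admissible tori are dense in those of the gate. A small translation therefore connects two admissible tori by an orbit that still meets $U$. The two expressions in (\ref{reg}) are polynomials in the linear part of the affine map. They do not vanish identically on the symplectic group, because a suitable linear part makes $B$ any given invertible matrix. The group is connected, so both are nonzero at points arbitrarily close to the identity.

If $R\Gamma=\Gamma$, the orbit contains a fixed point of $R$. Take an $R$-invariant section there and put the box on the forward half of $\Gamma$. A small translation sends the fixed point into the stable manifold of an admissible torus. By symmetry it then lies on the unstable manifold too. In suitable linear canonical coordinates, $dR(x,y)=(x,-y)$. Some linear part gives $dI^\pm=dx\pm dy$, for which $B=\pm2\,\mathrm{Id}$ and (\ref{reg}) holds. The polynomial argument applies again.
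\end{proof}

\section{Dimensions of the invariant sets}

All dimensions refer to a Poincar\'e section, which has dimension $2n-2$. An orbit is \emph{oscillatory} if, in both directions of time, it is unbounded but returns infinitely often to a bounded region.

\begin{theorem}\label{T3}
(a) Every open section that meets $\Lambda_g$ contains, for each $D<D_*$, a horseshoe in $\Lambda_g$ of Hausdorff dimension greater than $D$. The oscillatory orbits in $\Lambda_g$ meet the section in a set of Hausdorff dimension at least $D_*$.

(b) Let the separation be rapid. Let $X_\eta\subset\Sigma_0$ consist of all points whose orbits alternate forever between $\Sigma_0$ and $\Sigma_1$, with one excursion (\ref{twist}) between visits. The Hausdorff and upper box dimensions of $X_\eta$ both tend to $D_*$ as $\eta\to0$. For small $\eta$, the subset on which $|k_j|\to\infty$ as $|j|\to\infty$ has Hausdorff dimension exactly $D_*$.
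\end{theorem}

\begin{proof}[Proof of (a)]
Take $\Sigma_0$ inside the given section. Put $N_j=N$ to obtain a horseshoe, or $N_j=N+|j|$ to obtain oscillatory orbits. Choose the $k_j$ independently and uniformly among the allowed symbols with $N_j\le|k_j|\le2N_j$. Since $2\alpha b\le1/2$, there are at least $cN_j^{\,d+1-2d\alpha b}$ choices. Let $\mu$ be the distribution of the coded point. We estimate $\mu(Y)$ for a set $Y$ of such points with small diameter $\tau$.

Call a set \emph{$t$-thin} if every two of its points satisfy $\gamma|\Delta z|\le|\Delta e^+|+t$. The set $Y$ is $\tau$-thin. By (\ref{E3}), an excursion with a given symbol $k$ takes a $t$-thin set to a $C|k|t$-thin set. Fix $k_1,\dots,k_{j-1}$, and let $Y'$ be the set of the corresponding points $z_{j-1}$ with $z_0\in Y$. Then $Y'$ is $t$-thin with $t=\tau\prod_{1\le i<j}CN_i$. By (\ref{E2}), its diameter is at most $\tau\prod_{1\le i<j}CN_i^{1+b}$. Let $L_1\le L_2$ be the largest integers such that
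\[
\tau\prod_{i=1}^{L_1}CN_i^{1+b}\le1,\qquad \tau\prod_{i=1}^{L_2}CN_i\le1 .
\]

For $j\le L_1$, the diameter of $Y'$ is at most $N_j^{-1-b}$. By (\ref{dPhi}), $\Phi$ varies by a bounded amount on $Y'$, so at most $C$ symbols $k_j$ can occur.

For $j\le L_2$, the set $Y'$ is $N_j^{-1}$-thin. Its values of $e^+$ are of order $N_j^{-b}$, and we divide their range into $CN_j$ intervals of length $N_j^{-1-b}$. Within one interval, thinness gives $|\Delta z|\le C/N_j$, and again $\Phi$ varies by a bounded amount. Hence at most $CN_j$ symbols can occur.

The probability that $k_1,\dots,k_{L_2}$ agree with the symbols of some point of $Y$ is therefore at most
\begin{equation}\label{prob}
\prod_{j=1}^{L_2}CN_j^{-d+2d\alpha b}\prod_{j=1}^{L_1}N_j^{-1}\le\tau^{\,d+\delta_*-2d\alpha b-\zeta_N}
\end{equation}
for small $\tau$, where $\zeta_N\to0$ as $N\to\infty$. The last inequality uses the maximality of $L_1$ and $L_2$, together with $C\le N_j^{\ln C/\ln N}$ and $N_{L_2+1}\le N+C\ln(1/\tau)$.

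By reversibility the same bound holds for the past symbols, which are independent of the future ones. Thus $\mu(Y)\le\tau^{D_*-4d\alpha b-2\zeta_N}$. By the mass distribution principle, this exponent is a lower bound for the Hausdorff dimension. We take first $\alpha$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of (b)]
The sets just constructed give the lower bounds. For the upper bounds, call a set an \emph{$(\ell,\tau)$-plate} if every two of its points satisfy
\[
|\Delta I^+|\le\gamma|\Delta z|+\ell,\qquad |\Delta e^+|\le\gamma|\Delta z|+\tau .
\]
The first inequality implies $|\Delta I^+|\le|\Delta I^-|+2\ell$. By (\ref{E1}) and (\ref{E3}), the preimage of such a plate under an excursion with symbol $k$ is a $(C_1\ell/|k|,\,C_1\tau/|k|^{1+b})$-plate, for some constant $C_1\ge1$.

Fix $t>\delta_*$. Since $d+(1+b)t>m$, we can choose $N$ so large that $N^{1+b}\ge2C_1$ and
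\[
C_1^{d+t}\sum_{k\in2\pi\mathbb Z^m,\ |k|\ge N}|k|^{-d-(1+b)t}\le\tfrac12 .
\]
Consider the points of $\Sigma_0$ or $\Sigma_1$ that make infinitely many future excursions, all with $|k_j|\ge N$. We claim that for each $\tau\le1$ they are covered by finitely many $(\ell_i,\tau)$-plates with
\begin{equation}\label{cover}
\ell_i\ge\tau,\qquad \sum_i\ell_i^{\,d}\le A\tau^{-t},
\end{equation}
where $A$ does not depend on $\tau$.

Put $T=\tau^{-\delta_*}$. Points whose next symbol has $|k|\ge T$ satisfy $0<e^+\le CT^{-b}=CT\tau$. Slicing in $e^+$ covers them by $C_2T$ plates of type $(1,\tau)$. This proves the claim when $T\le N$, and we continue by induction on dyadic ranges of $\tau$. For each $k$ with $N\le|k|<T$, take the cover of the next section with thickness $\tau'=|k|^{1+b}\tau/C_1\in[2\tau,1]$ and pull it back. The resulting plates have thickness $\tau$ and $\ell_i\ge\tau$. Altogether
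\[
\sum_i\ell_i^{\,d}\le C_2\tau^{-\delta_*}+\tfrac12A\tau^{-t},
\]
which proves (\ref{cover}) with $A=2C_2$. Reflection by $R$ gives a similar cover for the past.

A function $\varphi$ on a set with $|\Delta\varphi|\le\gamma|\Delta z|+\ell$ is within $\ell$ of the $\gamma$-Lipschitz function $\inf_y[\varphi(y)+\gamma|z-y|]$. Apply this to each coordinate on the intersection of a future $(\ell,\tau)$-plate and a past $(\ell',\tau)$-plate. We obtain a $\gamma$-Lipschitz map $Z$ such that $z-Z(z)$ lies in a box with $d$ sides $\ell$, $d$ sides $\ell'$ and two sides $\tau$. Since $\gamma\le\frac12$, the intersection is covered by $C(\ell\ell'/\tau^2)^d$ sets of diameter $2\tau$. Summing over pairs of plates gives $CA^2\tau^{-2d-2t}$ such sets.

For small $\eta$, all symbols occurring in $X_\eta$ have $|k|\ge N$. Its upper box dimension is then at most $2d+2t$, which proves the first assertion.

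Now fix $\eta$. The set on which $|k_j|\to\infty$ is a countable union of pieces, each with finitely many prescribed symbols and all others of size at least $N$. Pulling plates back through the prescribed symbols changes only the constants in (\ref{cover}). Each piece therefore has dimension at most $2d+2t$, and $t>\delta_*$ is arbitrary.
\end{proof}

\section{Stable and unstable manifolds in two Morse systems}

Condition (\ref{reg}) can be checked by Melnikov's method. Let $H=H_0(r,p,I)+\varepsilon H_1+O(\varepsilon^2)$ have the form (\ref{H}), with $h$ and $a$ independent of $\varepsilon$ and with $f$ depending smoothly on $\varepsilon$ in $S$. Suppose that the manifolds of an admissible torus $I_0$ coincide at $\varepsilon=0$. Let $\mathcal M(\theta)=\int H_1\,dt$, taken along the unperturbed homoclinic orbit with phase $\theta$ at closest approach. In both examples below, this integral and its derivatives converge absolutely.

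The proof of Lemma~\ref{L1} applies with $\varepsilon$ as a parameter, so $I^\pm$ are $C^2$ in $(z,\varepsilon)$. They agree at $\varepsilon=0$, and hence $(I^+-I^-)/\varepsilon$ is $C^1$. Averaging changes the actions only by $\varepsilon\,O(u)$. Integrating $\dot I=-\partial_\theta H$ thus shows that the quotient equals $-\nabla\mathcal M$ at $\varepsilon=0$, $I=I_0$. A nondegenerate critical point of $\mathcal M$ therefore continues to an orbit with
\[
I^-=I^+=I_0,\qquad B=\pm\varepsilon\,[D^2\mathcal M+o(1)] .
\]
This orbit is regular for small $\varepsilon\ne0$ if also $\omega\cdot D^2\mathcal M\,\omega\ne0$.

The first example is an atom above a corrugated Morse surface,
\[
H=\tfrac12p^2+\tfrac12|I|^2-2\exp(-r)+\exp(-2r)\Big(1+\varepsilon\sum_{i=1}^m\cos\theta_i\Big),\qquad E>0 .
\]
For chaos in such models with $m=1$, see Ref.~\cite{borondo}. Every Diophantine torus is admissible. The unperturbed orbit is $\exp r=t^2+\frac12$, and the residue theorem gives
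\[
\mathcal M=\pi\sqrt2\sum_i\big(1+|\omega_i|/\sqrt2\big)\exp\big(-|\omega_i|/\sqrt2\big)\cos\theta_i .
\]
The Hessian at $\theta=0$ is negative definite. Regular orbits therefore exist for every $n$, every $E>0$ and all sufficiently small $\varepsilon\ne0$. For $n=3$ we obtain $D_*=8/3$. The Hessian stays definite if the term in $\exp(-2r)$ is cut off far away. This supplies nonempty gate sets for Theorems~\ref{T2} and \ref{T3}(b).

The second example is a planar three-body problem. A light charge is attracted by the two equally charged atoms of a heavy Morse molecule. In scaled Jacobi coordinates $q,Q\in\mathbb C$,
\[
H=\tfrac12|p_Q|^2+\tfrac12|p_q|^2+[1-\exp(x_0-|q|)]^2-\frac1{2|Q-\sqrt\varepsilon\,q|}-\frac1{2|Q+\sqrt\varepsilon\,q|}.
\]
We take $x_0\ge\ln2$ and $0<E<1$, so that the free molecule neither collapses nor dissociates. Write $Q=r\exp(i\phi)$. Fixing the total angular momentum and measuring angles from $Q$ gives the form (\ref{H}) with $n=3$ and $u=1/r$. The involution $R$ is time reversal combined with a reflection.

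Let $I_2$ be the angular momentum of the molecule. The frequency ratio is $(I_2/2\pi)\oint|q|^{-2}dt$, where the integral is over one vibration. At fixed energy its derivative at $I_2=0$ is positive. We can thus fix an admissible torus with small $I_2>0$. On it, $q=q_0(\theta_1)\exp(i\theta_2)$ with $q_0(-\theta_1)=\overline{q_0(\theta_1)}$. We place $\theta_1=0$ at the outer turning point.

The unperturbed projectile follows a parabola with angular momentum $L>0$. With $x=\tan(\phi/2)$,
\[
r=\tfrac12L^2(1+x^2),\qquad t=\tfrac12L^3(x+x^3/3),\qquad r^{-3}dt=L^{-3}(1+\cos\phi)\,d\phi .
\]
The perturbation $H_1$ is the quadrupole term. It gives $-4\mathcal M=F(\theta_1)+3\,\mathrm{Re}[G(\theta_1)\exp(2i\theta_2)]$, where
\[
F=\int\frac{|q_0(\theta_1+\omega_1t)|^2}{r^3}\,dt,\qquad
G=\int\frac{q_0(\theta_1+\omega_1t)^2\exp[2i(\omega_2t-\phi)]}{r^3}\,dt .
\]
Here $F$ is even and $G(-\theta_1)=\overline{G(\theta_1)}$. The points $(0,0)$ and $(0,\pi/2)$ are therefore critical. The Hessian determinants of $-4\mathcal M$ at these two points differ by $24F''(0)G(0)$.

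As $L\to0$, dominated convergence in $\phi$ gives $L^3F\to2\pi|q_0|^2$ and $L^3G\to0$ in $C^2$. The second limit uses $\int_{-\pi}^{\pi}(1+\cos\phi)\exp(-2i\phi)\,d\phi=0$. For small $L$ it follows that $F''(0)\ne0$, and that $\omega\cdot D^2\mathcal M\,\omega\ne0$ at both points.

It remains to show that $G(0)\ne0$. Put $q(t)=q_0(\omega_1t)\exp(i\omega_2t)$. The same vanishing integral lets us write
\[
G(0)=\int\frac{\cos2\phi}{r^3}\,\mathrm{Re}[q(t)^2-q(0)^2]\,dt+\int\frac{\sin2\phi}{r^3}\,\mathrm{Im}[q(t)^2]\,dt .
\]
In the first term, $r^{-3}\le C/t^2$ uniformly in $L$, and the real part is $O(\min(t^2,1))$. The term converges to $\frac29\int t^{-2}\,\mathrm{Re}[q(t)^2-q(0)^2]\,dt$, which is negative because $|q|$ is largest at $t=0$. In the second term, $\mathrm{Im}[q(t)^2]=2I_2t+o(t)$ and $|\mathrm{Im}[q(t)^2]|\le C|t|$. Dominated convergence in $x$ gives the limit
\[
16I_2\int_{-\infty}^\infty\frac{x^2(1-x^2)(1+x^2/3)}{(1+x^2)^4}\,dx=-\frac{4\pi}3I_2<0 .
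\]
Thus $G(0)<0$ for small $L$, and at least one of the two critical points is nondegenerate. For each such $L$ and all sufficiently small $\varepsilon>0$, this three-body problem has regular orbits. Theorems~\ref{T1} and \ref{T3}(a) apply with $D_*=16/5$.

\section{Linear sections and scaling properties}

For $n\ge3$, a line of initial conditions may miss the stable set of a hyperbolic saddle altogether \cite{cdo}. For $n=3$ this depends on whether $\epsilon_1+\epsilon_2$ exceeds one, which Ref.~\cite{kw} left undecided for the inner orbits. Our estimates decide it whenever there is a regular orbit.

Choose $J_0\in V_0$ freely and solve (\ref{code}) for $j\ge1$ only, using the symbols of a horseshoe from Theorem~\ref{T3}(a). By (\ref{close}), the resulting points $z_0$ form a compact part of its stable set. Distribute $J_0$ uniformly and independently of the symbols. A set of diameter $\tau$ then has measure at most $C\tau^m$ times the bound (\ref{prob}). The stable sets of these horseshoes therefore reach every dimension below
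\[
m+d+\delta_*=2n-3+\delta_* .
\]

We now use the slicing theorem \cite{mattila}: a compact subset of $\mathbb R^{2n-2}$ of dimension greater than $2n-3+t$, with $t>0$, meets a family of lines of positive measure in sets of dimension at least $t$. Hence, for each $t<\delta_*$, such a family of lines contains sets of dimension at least $t$ consisting entirely of trajectories trapped by bounded hyperbolic motion. For $n=3$ this says that $\epsilon_1+\epsilon_2\ge1+\delta_*$ for the inner orbits taken together.

It was also suggested in Ref.~\cite{kw} that the marginal instability of the gate should drive the partial dimension $\delta$ to one. Theorem~\ref{T3}(b) shows that marginal instability alone does not do so. The orbits that make only long excursions near a regular cycle have the limiting partial dimension $\delta_*<1$, fixed by the tail of the force.

\section{Conclusions}

We have shown that a gate at infinity does not generate a larger set than the inner periodic orbits, provided the system is reversible and the fragment is integrable with twist. The closure of the hyperbolic periodic orbits contains every regular homoclinic orbit. For a generic coupling of finite range it contains every homoclinic orbit. Near any point of the gate set, horseshoes approach the dimension (\ref{D}), and for rapid separation this value is exact for the motion trapped by long excursions.

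For the whole gate set, $D_*$ is only a lower bound, since short excursions and tangencies may contribute more. Our proofs do not cover the Newtonian binary, which has no twist, or gates at a centrifugal barrier, as in the planar triple Morse model. Whether the inner periodic orbits are dense in the gate set in those cases is not decided here.

\end{document}
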